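\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
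\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[A Short Proof of the HFB Approximation]{A Short Proof of the Dynamical
Hartree-Fock-Bogoliubov Approximation of Interacting Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bosons in $\rr^3$ with the repulsive pair potential
$N^{3\beta-1}v(N^\beta x)$, $0<\beta<1$. Chong and Zhao proved that the
time-dependent Hartree-Fock-Bogoliubov (HFB) system describes the evolution of a
squeezed state in Fock space norm, with error $Ce^{\kappa t}N^{-(1-\beta)/2}$. We
give a short proof of this estimate, under weaker assumptions on the potential and
the data. The proof does not use the uniform in $N$ well-posedness theory of the
HFB system, Bourgain spaces, Morawetz estimates, or Strichartz norms on Fock space.
A single two-body smoothing estimate controls both the pair excitation function and
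the error in Fock space.
\end{abstract}
\maketitle

\section{Introduction}

The wave function of $N$ spinless Bosons in $\rr^3$ with a repulsive short-range
interaction obeys the Schr\"odinger equation
\begin{equation}\label{N-body}
i\bd_t\Psi_N=\Big(-\sum_{j=1}^N\Delta_{x_j}
+\frac1N\sum_{i<j}v_N(x_i-x_j)\Big)\Psi_N,
\qquad v_N(x)=N^{3\beta}v(N^\beta x).
\end{equation}
The main result of Chong and Zhao \cite{CZ} concerns the second quantization of
\eqref{N-body}. It says that, for every $0<\beta<1$, a squeezed state stays close
in norm to the squeezed state whose parameters solve the time-dependent
Hartree-Fock-Bogoliubov (HFB) system. The goal of this paper is to prove that
theorem by a short and direct argument.

The parameter $\beta$ sets the range $N^{-\beta}$ of the interaction, whose
scattering length is of order $N^{-1}$. Throughout the paper we write
\begin{equation}
V=N^{-1}v_N,\qquad \eps=N^{-\frac{1-\beta}{2}},
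\end{equation}
so that $\eps^2$ is the ratio of these two lengths. For $\beta>\frac13$ the
potential $V$ is large in operator norm. However, two free particles stay within
its range only for a time of order $N^{-2\beta}$, and
$N^{-2\beta}\|V\|_{L^\infty}\sim\eps^2$. Our proof rests on the precise form of
this observation, Lemma \ref{smoothing}.

Let us recall some earlier work. Erd\H{o}s, Schlein and Yau \cite{ESY} derived the
cubic nonlinear Schr\"odinger equation from \eqref{N-body} at the level of marginal
densities. The Fock space method goes back to Hepp \cite{Hepp} and to Ginibre and
Velo \cite{GV}, and Rodnianski and Schlein \cite{RS} used it to obtain rates of
convergence. Grillakis, Machedon and Margetis \cite{GMM} proved a norm
approximation for $\beta=0$ by means of a pair excitation function. This was
extended to $\beta<\frac13$ by Grillakis and Machedon \cite{GM2} and to
$\beta<\frac12$ by Kuz \cite{Kuz}. Boccato, Cenatiempo and Schlein \cite{BCS}
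reached all $\beta<1$, with a different approximation and for data with a
prescribed correlation structure. Analogous results for a fixed number of particles
are in \cite{NN1,NN2,BNNS}.

The HFB system was introduced in this setting in \cite{GM1} and, independently, in
\cite{BBCFS}. Grillakis and Machedon \cite{GM3} justified it for $\beta<\frac23$
and short times. The theorem of \cite{CZ} covers all $\beta<1$ and all times, and
it allows coherent initial states. Its proof begins with the uniform in $N$ local
theory of \cite{GM4} and the global estimates of \cite{CGMZ}. It then establishes
uniform global well-posedness, estimates the pair excitation function in Bourgain
spaces, and bounds the normal ordered error terms one at a time in Strichartz norms
on Fock space. Stronger global estimates for the HFB system were obtained later in
\cite{CDGMZ,Huang}. None of these results is used below.

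\section{Background and Main Result}

\subsection{Notations and Earlier Results}
We identify an operator on $L^2(\rr^3)$ with its kernel. Juxtaposition denotes
composition, and $\bar K$, $K^T$, $K^*$ are the conjugate, transpose and adjoint.
For a function $w$ on $\rr^3$, the kernel $w(x-y)K(x,y)$ is denoted by $w\cdot K$.
We write $\|\cdot\|_p$ for $L^p$ norms, so $\|K\|_2$ is the Hilbert-Schmidt norm.
The symbol $\|\cdot\|$ is the norm of a vector or the operator norm.

Let $\cF$ be the symmetric Fock space over $L^2(\rr^3)$, with vacuum $\Omega$ and
fields satisfying $[a_x,a_y^*]=\delta(x-y)$. We put
\[
a(f)=\int dx\,f(x)a_x,\qquad a^*(f)=\int dx\,f(x)a^*_x,\qquad
\Phi(f)=a^*(f)+a(\bar f),
\]
and $\dG(K)=\int dxdy\,K(x,y)a_x^*a_y$. The number operator is $\cN=\dG(1)$, the
kinetic energy is $\cK=\dG(-\Delta)$, and $\cF_n$ is the subspace on which
$\cN\le n$. The Hamiltonian is
\[
H=\cK+\frac12\int dxdy\,V(x-y)\,a_x^*a_y^*a_xa_y .
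\]
For $\phi\in L^2(\rr^3)$ and symmetric $k\in L^2(\rr^6)$, define\footnote{The
operator $\mathcal H$ of \cite{CZ} is $-H$. The factor $\frac12$ in $\cB$ is the
normalization for which the conjugation formulas and the HFB system of \cite{CZ}
hold; cf.\ \cite{CDGMZ}.}
\[
\cA(\phi)=a(\bar\phi)-a^*(\phi),\qquad
\cB(k)=\frac12\int dxdy\,\{\bar k(x,y)a_xa_y-k(x,y)a_x^*a_y^*\},
\]
as well as $\sh(k)=k+\frac1{3!}k\bar kk+\cdots$ and
$\ch(k)=1+\frac1{2!}\bar kk+\cdots$. The vector
$e^{-\sqrt N\cA(\phi)}e^{-\cB(k)}\Omega$ is called a squeezed state.

Evolution equations are understood in the interaction picture of the free flow. On
Fock space this means the following. Let $\cD=\bigcap_p\operatorname{Dom}(\cN^p)$.
We call $\psi(t)$ \emph{regular} if $e^{it\cK}\psi(t)$ is $C^1$ with values in
$\cD$, and we then set
$(i\bd_t-\cK)\psi=e^{-it\cK}i\bd_t(e^{it\cK}\psi)$. For fixed $N$, all other terms
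of the generators below map $\cD$ continuously into itself.

We need the following classical facts about quadratic Hamiltonians; see \cite{GV},
\cite[Chapter 11]{DG} and \cite[Proposition 4]{NN1}. They involve no uniformity in
$N$.

\begin{lemma}\label{quadratic}
Let $q(t)$ be a bounded self-adjoint operator and $m(t)\in L^2(\rr^6)$ a symmetric
kernel, both norm continuous in $t$. Let $k_0\in L^2(\rr^6)$ be symmetric. Put
$h=-\Delta+q$ and
\[
\cQ(t)=\dG(h)+\frac12\int dxdy\,\{m(x,y)a_x^*a_y^*+\bar m(x,y)a_xa_y\}.
\]
\begin{enumerate}
\item[(i)] There are unitaries $\cT(t)$ mapping $\cD$ onto $\cD$, with
$\cT(0)=e^{-\cB(k_0)}$, such that for every $C^1$ function $\xi(t)$ with values in
$\cD$ the vector $\cT\xi$ is regular and $(i\bd_t-\cQ)\cT\xi=\cT\, i\bd_t\xi$.
\item[(ii)] We have $b_x:=\cT^*a_x\cT=a(c(x,\cdot))+a^*(u(x,\cdot))$, where
\begin{equation}\label{cu}
i\bd_tc=hc+m\bar u,\qquad i\bd_tu=hu+m\bar c,\qquad
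c(0)=\overline{\ch(k_0)},\qquad u(0)=\sh(k_0).
\end{equation}
Moreover $cc^*=1+uu^*$, $c^T\bar c=1+u^*u$ and $cu^T=uc^T$.
\item[(iii)] If at time $t$ we have $uu^*=\sh(k)\overline{\sh(k)}$ and
$cu^T=\frac12\sh(2k)$, then $\cT(t)\Omega$ equals $e^{-\cB(k)}\Omega$ up to a
phase.
\end{enumerate}
\end{lemma}

We recall the reasons. The operator $\cQ-\cK$ is bounded relative to $\cN+1$ and
changes the particle number by at most two. Its Dyson series therefore converges on
$\bigcup_n\cF_n$ for short times, and Gronwall's inequality controls the moments of
$\cN$. This gives (i). Part (ii) consists of the Heisenberg equation for $b_x$ and
the relations satisfied by any Bogoliubov transformation. Part (iii) holds because
a centered quasifree vector is determined up to a phase by its two-point functions.

\subsection{Hartree-Fock-Bogoliubov System}
To a pair excitation function $k$ we associate
\begin{equation}\label{gamma-sigma}
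\gamma=\sh(k)\overline{\sh(k)},\qquad \sigma=\tfrac12\sh(2k),\qquad
\rho(x)=\gamma(x,x).
\end{equation}
These satisfy
\begin{equation}\label{pure}
\gamma\ge0,\qquad \gamma+\gamma^2=\sigma\sigma^*,\qquad\text{and hence}\qquad
\tr\gamma+\|\gamma\|_2^2=\|\sigma\|_2^2 .
\end{equation}
Conversely, if $\sigma\in L^2(\rr^6)$ is symmetric and \eqref{pure} holds, then
\eqref{gamma-sigma} holds for a unique symmetric $k\in L^2(\rr^6)$. Indeed,
$\sigma=\sum s_je_j\otimes e_j$ with $s_j\ge0$ and $e_j$ orthonormal, and
$k=\frac12\sum\operatorname{arcsinh}(2s_j)\,e_j\otimes e_j$.

The time-dependent HFB system is
\begin{subequations}\label{HFB}
\begin{align}
i\bd_t\phi&=-\Delta\phi+g\phi+m\bar\phi,\label{phi-eq}\\
i\bd_t\gamma&=h\gamma-\gamma h+m\bar\sigma-\sigma\bar m,\label{gamma-eq}\\
i\bd_t\sigma&=h\sigma+\sigma\bar h+m+m\bar\gamma+\gamma m,\label{sigma-eq}
\end{align}
\end{subequations}
where $h=-\Delta+q$ and
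\begin{equation}\label{coefficients}
g=V*\rho+V\cdot\gamma,\qquad
q=v_N*|\phi|^2+v_N\cdot(\phi\otimes\bar\phi)+g,\qquad
m=V\cdot(N\phi\otimes\phi+\sigma).
\end{equation}
This is the system of \cite[Theorem 2.1]{CZ}. It is also written there in terms of
$\Gamma=\bar\phi\otimes\phi+N^{-1}\bar\gamma$ and
$\Lambda=\phi\otimes\phi+N^{-1}\sigma$. For each $N$ it has a unique global
solution $(\phi_t,k_t)$, by Lemma \ref{existence} below.

\subsection{Main Result}
As in \cite{CZ}, we write $\nabla_{x+y}=\nabla_x+\nabla_y$.

\begin{theorem}\label{main}
Let $v\in L^1(\rr^3)\cap L^\infty(\rr^3)$ be even and non-negative, and let
$0<\beta<1$. Suppose that $\phi_0$ and the symmetric kernel $k_0$, which may depend
on $N$, satisfy
\begin{equation}\label{data}
\|\phi_0\|_{H^2}+\sum_{j=0}^2\|\nabla_{x+y}^j\sh(2k_0)\|_{2}\le R .
\end{equation}
Let $(\phi_t,k_t)$ solve \eqref{HFB} with these data. Then there are constants
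$\kappa=\kappa(v,R)$ and $C_*=C_*(v,R,\beta)$, and a real phase $\chi(t)$ depending
on $N$, such that
\begin{equation}\label{main-est}
\Big\|e^{-itH}e^{-\sqrt N\cA(\phi_0)}e^{-\cB(k_0)}\Omega
-e^{i\chi(t)}e^{-\sqrt N\cA(\phi_t)}e^{-\cB(k_t)}\Omega\Big\|
\le\frac{C_*\exp(\kappa t)}{N^{\frac{1-\beta}2}}
\end{equation}
for all $t\ge0$ and $N\ge1$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the Fock space estimate \cite[Theorem 2.8]{CZ}, which
has the same conclusion. There $v$ is a radial Schwartz function. Besides
\eqref{data}, that theorem assumes uniform bounds on $\phi_0$ in $H^{2+\alpha}$,
with $\alpha>\frac12$, and on
$\langle\nabla_x\rangle^\alpha\langle\nabla_y\rangle^\alpha
\nabla^j_{x+y}(\Gamma_0,\Lambda_0)$ in $L^2$ for $j\le2$. We need no regularity in
the variable $x-y$. The uniform well-posedness result \cite[Theorem 2.7]{CZ}, which
allows a pair part as large as the condensate, is an ingredient of the original
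proof. We neither use it nor reprove it.
\end{remark}

\begin{remark}
Three observations shorten the proof.
\begin{enumerate}
\item The bound \eqref{main-est} is trivial once $\eps e^{\kappa t}>1$. Before that
time, \eqref{phi-eq} is a small perturbation of the Hartree equation.
\item The derivatives of $\sh(2k)$ need not be bounded uniformly in $N$. A bound of
order $N^{\beta/2}$ is enough, and the smoothing estimate gives exactly this.
\item After conjugation by $\cT(t)$, the whole error operator is dominated by one
positive operator whose time integral is of order $\eps$. A lemma valid in any
Hilbert space then controls the Dyson expansion.
\end{enumerate}
\end{remark}

\begin{remark}
Several ingredients are borrowed. A finite iteration whose last term is estimated
crudely is used in \cite[Section 6]{CZ}; see also \cite{Kuz,GM3}, and \cite{BPPS}
for expansions around a quadratic evolution. The condensate and pair parts of the
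HFB system are treated separately in \cite{CDGMZ}. Lemma \ref{smoothing} is an
instance of Kato smoothing \cite{Kato}, which Iorio and O'Carroll \cite{IO} applied
to weakly coupled particles. Lemma \ref{L2} adapts an integration by parts in time
from \cite{GM2,NN1}, with the potential now kept inside the resolvent. Completing a
square in the interaction, and bounding the cubic terms by the quartic one, are
familiar from energy estimates such as those in \cite{FS,NN2}. Lemma \ref{dyson}
uses the dyadic argument of Rademacher and Menshov; cf.\ \cite{CK}.
\end{remark}

From now on the hypotheses of Theorem \ref{main} are in force. The letter $C$ and
the constants implicit in $\lesssim$ depend only on $v$ and $R$, unless a subscript
indicates otherwise. They may change from line to line.

\section{Estimates for the Time-Dependent HFB Equations}

For a kernel $K$, put $K^z(x)=K(x,x-z)$ and
\[
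\bN(K)=\|\langle\nabla_{x+y}\rangle^2K\|_2
=\Big(\int dz\,\|K^z\|_{H^2}^2\Big)^{\frac12}.
\]
This norm is invariant under conjugation, transposition, and the free flows
$e^{it(\Delta_x\pm\Delta_y)}$.

\subsection{Well-posedness for Fixed $N$}
Let $Y$ be the real Banach space of triples $(\phi,\gamma,\sigma)$ with
$\phi\in L^2(\rr^3)$, $\gamma$ self-adjoint and trace class, and
$\sigma\in L^2(\rr^6)$ symmetric.

\begin{lemma}\label{existence}
The initial data satisfy $\bN(\gamma_0)+\bN(\sigma_0)\lesssim1$. For each $N$, the
system \eqref{HFB} has a unique solution in $C([0,\infty);Y)$, and it satisfies
\eqref{pure}. The function $\phi$ is continuous in $H^2$, and $\gamma,\sigma$ are
continuous in the norm $\bN$. If $\cT,c,u$ are given by Lemma \ref{quadratic} with
the coefficients \eqref{coefficients}, then
\begin{equation}\label{identify}
\gamma=uu^*,\qquad \sigma=cu^T,\qquad
\cT(t)\Omega=e^{-\cB(k_t)}\Omega\ \text{ up to a phase}.
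\end{equation}
\end{lemma}

\begin{proof}
Let $D$ denote a generator of translations; on kernels it is a component of
$\nabla_{x+y}$. The derivative of $\gamma\mapsto\gamma+\gamma^2$ at
$\gamma_0\ge0$ is $K\mapsto K+\gamma_0K+K\gamma_0$, which is bounded below by $1$
on $L^2(\rr^6)$. By \eqref{pure} and the inverse function theorem, the translates
of $\gamma_0$ form a $C^2$ family in $L^2(\rr^6)$, and
\[
\|D\gamma_0\|_2\le\|D(\sigma_0\sigma_0^*)\|_2,\qquad
\|D^2\gamma_0\|_2\le\|D^2(\sigma_0\sigma_0^*)\|_2+2\|D\gamma_0\|_2^2 .
\]
Thus $\bN(\gamma_0)\lesssim1$. These derivatives are also trace class, because
$\gamma_0=\sigma_0\sigma_0^*-\gamma_0^2$.

Since $V$ is bounded, the terms of \eqref{HFB} other than the Laplacians are
bounded real-multilinear maps on $Y$. Picard iteration gives a unique maximal
solution $X=(\phi,\gamma,\sigma)$. Now regard $q$ and $m$ as given. By \eqref{cu}
and $cc^*=1+uu^*$, the pair $(uu^*,cu^T)$ solves the linear equations
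\eqref{gamma-eq}--\eqref{sigma-eq} with data $(\gamma_0,\sigma_0)$. It therefore
equals $(\gamma,\sigma)$. Hence $\gamma\ge0$ and
$\sigma\sigma^*=uc^T\bar cu^*=\gamma+\gamma^2$, which gives \eqref{pure} and
\eqref{identify}. Furthermore,
\[
\frac{d}{dt}\big(N\|\phi\|_2^2+\tr\gamma\big)
=2\operatorname{Im}\langle N\phi\otimes\phi+\sigma,m\rangle=0 .
\]
Together with \eqref{pure}, this bounds $X$ in $Y$, so the solution is global.

Finally, the multilinear maps commute with translations. The Picard iteration
therefore also works in the norm $\sum_{j\le2}\|D^jX\|_Y$. By the Leibniz rule, the
equation for $D^jX$ is linear in $D^jX$ when $j=1,2$. Gronwall's inequality,
applied first for $j=1$ and then for $j=2$, shows that this norm stays finite.
\end{proof}

\subsection{Dispersive Estimates}
We use two dispersive estimates. The first is the endpoint Strichartz estimate of
Keel and Tao \cite{KT}. If $(i\bd_t+\Delta)\varphi=f_1+f_2$ on
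$[0,T]\times\rr^3$, then
\begin{equation}\label{strichartz}
\|\varphi\|_{L^2_tL^6_x}\lesssim
\|\varphi(0)\|_2+\|f_1\|_{L^2_tL^{6/5}_x}+\|f_2\|_{L^1_tL^2_x}.
\end{equation}
The second is the following lemma.

\begin{lemma}[two-body smoothing]\label{smoothing}
Let $\Theta(t,x,y)$ take values in a Hilbert space and solve
\[
(i\bd_t+\Delta_x+\Delta_y)\Theta=F_1+\sqrt V\cdot F_2
\]
on $[0,T]\times\rr^6$. Then, uniformly in $T$,
\[
\|\Theta\|_{L^\infty_tL^2}+\eps^{-1}\|\sqrt V\cdot\Theta\|_{L^2_tL^2}
\lesssim\|\Theta(0)\|_2+\|F_1\|_{L^1_tL^2}+\eps\|F_2\|_{L^2_tL^2}.
\]
\end{lemma}

\begin{proof}
Let $U(t)=e^{it(\Delta_x+\Delta_y)}$, and let $w$ be multiplication by
$\sqrt{V(z)}$, where $z=x-y$. Then $U(t)$ is the product of $e^{2it\Delta_z}$ and a
unitary acting in $x+y$. The operator $we^{2it\Delta_z}w$ on $L^2(dz)$ has
Hilbert-Schmidt norm $(8\pi|t|)^{-3/2}\|V\|_1$. Splitting the time integral at
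$|t|=N^{-2\beta}$, we obtain
\[
\int_\rr dt\,\|wU(t)w\|
\lesssim\int_\rr dt\,\min\big(N^{3\beta-1},N^{-1}|t|^{-\frac32}\big)
\lesssim\eps^2 .
\]
By Young's inequality, $F\mapsto\int ds\,wU(t-s)wF(s)$ has norm $\lesssim\eps^2$ on
$L^2_tL^2$. This holds whether the integral is over $\rr$ or over $[0,t]$. By the
$TT^*$ argument, the first case gives
\[
\|wU(t)f\|_{L^2_tL^2}\lesssim\eps\|f\|_2,\qquad
\Big\|\int ds\,U(-s)wF(s)\Big\|_2\lesssim\eps\|F\|_{L^2_tL^2}.
\]
Insert these bounds into Duhamel's formula, and use Minkowski's inequality for the
term containing $F_1$.
\end{proof}

\subsection{Estimates for $\phi$}
We measure the pair part of the coefficients by $r$, and their full size by
$\lambda$:
\begin{equation}\label{r-def}
r(t)=\frac{\bN(\gamma)^2+\bN(\sigma)^2}{N}
+\frac{\bN(\sqrt V\cdot\sigma)}{\sqrt N},\qquad
\lambda(t)=1+\|\phi\|_\infty^2+r(t).
\end{equation}
Both functions are continuous, by Lemma \ref{existence}.

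\begin{lemma}\label{products}
At each time, for $s=0,1,2$ and every kernel $K$, we have
\begin{subequations}
\begin{align}
\|\rho\|_{H^2}&\lesssim\bN(\gamma)^2+\bN(\sigma)^2,\label{rho-bound}\\
\|gf\|_{H^s}+\|(V\cdot\sigma)f\|_{H^s}&\lesssim r\|f\|_{H^s},\label{pair-bound}\\
\|q\|+\|m\|&\lesssim\lambda,\label{op-bound}\\
\bN(qK)+\bN(mK)&\lesssim\lambda\bN(K)+\|\phi\|_{H^2}^8\|K\|_2 .\label{tame-bound}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
A kernel $A$ acts on functions and on kernels by
\begin{equation}\label{convolution}
(Af)(x)=\int dz\,A^z(x)f(x-z),\qquad
(AK)^{z'}(x)=\int dz\,A^z(x)K^{z'-z}(x-z).
\end{equation}
Recall that $\|f_1f_2\|_{H^s}\lesssim\|f_1\|_{H^2}\|f_2\|_{H^s}$ on $\rr^3$ for
$s=0,1,2$. Apply \eqref{convolution} and the Cauchy-Schwarz inequality to
$\gamma=\sigma\sigma^*-\gamma^2$. This gives
$\|\gamma^z\|_{H^2}\lesssim\bN(\gamma)^2+\bN(\sigma)^2$ for every $z$, and the case
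$z=0$ is \eqref{rho-bound}. Since $\|V\|_1\lesssim N^{-1}$, another use of
Cauchy-Schwarz gives
\[
\|V*\rho\|_{H^2}
+\int dz\,V(z)\big(\|\gamma^z\|_{H^2}+\|\sigma^z\|_{H^2}\big)\lesssim r .
\]
By \eqref{convolution} and Minkowski's inequality, this proves \eqref{pair-bound},
and also $\bN(gK)+\bN((V\cdot\sigma)K)\lesssim r\bN(K)$.

The remaining terms of $q$ and $m$ are integrals, against $v_N(z)\,dz$, of a
translation (possibly trivial) followed by multiplication by a function $f_1$. Here
$f_1$ is a product of two translates of $\phi$ or $\bar\phi$, so
$\|f_1\|_\infty\le\|\phi\|_\infty^2$ and $\|f_1\|_{H^2}\lesssim\|\phi\|_{H^2}^2$.
This gives \eqref{op-bound}. For \eqref{tame-bound}, use
\begin{equation}\label{tame}
\begin{aligned}
\|f_1f_2\|_{H^2}
&\lesssim\|f_1\|_\infty\|f_2\|_{H^2}+\|f_1\|_{H^2}\|f_2\|_\infty\\
&\lesssim(1+\|f_1\|_\infty)\|f_2\|_{H^2}+\|f_1\|_{H^2}^4\|f_2\|_2 .
\end{aligned}
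\end{equation}
The second line follows from
$\|f_2\|_\infty\lesssim\|f_2\|_2^{1/4}\|f_2\|_{H^2}^{3/4}$ and Young's inequality.
\end{proof}

\begin{lemma}\label{phi-lemma}
There is $\eta=\eta(v,R)\in(0,1]$ with the following property. If
\begin{equation}\label{bootstrap}
\int_0^Tdt\,r(t)\le\eta,
\end{equation}
then for $0\le t\le T$ we have
\begin{equation}\label{phi-est}
\int_0^tds\,\lambda(s)\lesssim1+t,\qquad \|\phi(t)\|_{H^2}\lesssim e^{Ct}.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{phi-eq} reads
\[
(i\bd_t+\Delta)\phi=(v_N*|\phi|^2)\phi+f,\qquad f=g\phi+(V\cdot\sigma)\bar\phi,
\]
and $\|f\|_{H^s}\lesssim r\|\phi\|_{H^s}$ by \eqref{pair-bound}. Let
$\mathcal E=1+\|\phi\|_{H^1}^2+\frac12\int(v_N*|\phi|^2)|\phi|^2$. Then
$\mathcal E(0)\lesssim1$, and by Sobolev's inequality
\[
|\mathcal E'|=2\big|\operatorname{Im}
\langle(1-\Delta+v_N*|\phi|^2)\phi,f\rangle\big|
\lesssim\|\phi\|_{H^1}\|f\|_{H^1}+\|\phi\|_6^3\|f\|_2\lesssim r\mathcal E^2 .
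\]
Thus $\mathcal E(t)^{-1}\ge\mathcal E(0)^{-1}-C\eta$. If $\eta$ is small, it
follows that $\|\phi\|_{H^1}\lesssim1$ on $[0,T]$.

Next, $\|(v_N*|\phi|^2)\phi\|_{W^{1,6/5}}
\lesssim\|\phi\|_6^2\|\phi\|_{H^1}\lesssim1$. Apply \eqref{strichartz} to $\phi$
and $\nabla\phi$, and use $W^{1,6}\subset L^\infty$. This gives
$\int_0^t\|\phi\|_\infty^2\lesssim1+t$, and hence the first bound.

Finally, the first line of \eqref{tame} gives
$\|(v_N*|\phi|^2)\phi+f\|_{H^2}\lesssim\lambda\|\phi\|_{H^2}$. The second bound
follows from Gronwall's inequality.
\end{proof}

\section{Estimates for $\sh(2k)$}

Write \eqref{gamma-eq} and \eqref{sigma-eq} as
\begin{subequations}
\begin{align}
(i\bd_t+\Delta_x-\Delta_y)\gamma&=F_\gamma,\label{gamma-eq2}\\
(i\bd_t+\Delta_x+\Delta_y)\sigma&=F_\sigma+V\cdot(N\phi\otimes\phi+\sigma).
\label{sigma-eq2}
\end{align}
\end{subequations}
Up to sign, conjugation and transposition, every term of $F_\gamma$ and $F_\sigma$
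is of the form $qK$ or $mK$, with $K\in\{\gamma,\bar\gamma,\sigma,\bar\sigma\}$.
Since $\|\gamma\|_2\le\|\sigma\|_2$ by \eqref{pure}, Lemma \ref{products} gives
\begin{equation}\label{F-bound}
\|F_\sigma\|_2\lesssim\lambda\|\sigma\|_2,\qquad
\bN(F_\gamma)+\bN(F_\sigma)\lesssim
\lambda\big(\bN(\gamma)+\bN(\sigma)\big)+\|\phi\|_{H^2}^8\|\sigma\|_2 .
\end{equation}
We first bound $\sigma$ in $L^2$, uniformly in $N$.

\begin{lemma}\label{L2}
If \eqref{bootstrap} holds, then $\|\sigma(t)\|_2\lesssim e^{Ct}$ for
$0\le t\le T$.
\end{lemma}

\begin{proof}
Let $A=-\Delta_x-\Delta_y+V(x-y)$, acting on $L^2(\rr^6)$. We claim that
\begin{equation}\label{elliptic}
\big\|(1+A)^{-1}\big(v_N\cdot(f_1\otimes f_2)\big)\big\|_2
\lesssim\|f_1\|_2\|f_2\|_\infty .
\end{equation}
Since $V\ge0$, Trotter's formula gives
$|e^{-sA}K|\le e^{s(\Delta_x+\Delta_y)}|K|$ pointwise. Integrating against
$e^{-s}ds$, we get $|(1+A)^{-1}K|\le(1-\Delta_x-\Delta_y)^{-1}|K|$. The Fourier
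transform of $v_N(x-y)|f_1(x)|$ at $(p,p')$ has modulus at most
$\|v\|_1\big|\widehat{|f_1|}(p+p')\big|$. So the square of the left side of
\eqref{elliptic} is bounded by a constant times
\[
\|f_2\|_\infty^2\int dp\,dp'\,
\frac{\big|\widehat{|f_1|}(p+p')\big|^2}{(1+|p'|^2)^2}
\lesssim\|f_2\|_\infty^2\|f_1\|_2^2 ,
\]
which proves the claim.

Put $\theta=(1+A)^{-1}(v_N\cdot(\phi\otimes\phi))$. By \eqref{phi-eq} we have
$\|\bd_t\phi\|_2\lesssim\lambda\|\phi\|_{H^2}$. Therefore \eqref{elliptic}, the
symmetry in $x,y$, and \eqref{phi-est} give $\|\theta\|_2\lesssim e^{Ct}$ and
$\|\bd_t\theta\|_2\lesssim\lambda e^{Ct}$. Adding $\theta$ to $\sigma$ removes the
singular source from \eqref{sigma-eq2}:
\[
(i\bd_t-A)(\sigma+\theta)=F_\sigma+\theta+i\bd_t\theta .
\]
Since $e^{-itA}$ is unitary, \eqref{F-bound} and \eqref{phi-est} yield
$\|\sigma(t)\|_2\lesssim e^{Ct}+\int_0^tds\,\lambda\|\sigma\|_2$. Gronwall's
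inequality completes the proof.
\end{proof}

We now estimate the derivatives, allowing a factor $\eps\sqrt N=N^{\beta/2}$, and
remove the assumption \eqref{bootstrap}.

\begin{prop}\label{HFB-prop}
There are $\kappa_0=\kappa_0(v,R)>0$ and $N_0=N_0(v,R,\beta)$ with the following
property. If $N\ge N_0$ and $\eps e^{\kappa_0T}\le1$, then on $[0,T]$ we have
\begin{equation}\label{HFB-est}
\int_0^Tdt\,(\|q\|+\|m\|)\lesssim1+T,\qquad
\|\phi\|_\infty+\tr\gamma\lesssim e^{CT},\qquad
\|\rho\|_\infty\lesssim N\eps^2e^{CT}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that \eqref{bootstrap} holds with some $T'\le T$ in place of $T$. For
$t\le T'$, let
\[
S(t)=\sup_{s\le t}\big\{\bN(\gamma(s))+\bN(\sigma(s))\big\}
+\eps^{-1}\Big(\int_0^tds\,\bN(\sqrt V\cdot\sigma(s))^2\Big)^{\frac12}.
\]
This is finite by Lemma \ref{existence}. The operator $\nabla_{x+y}$ commutes with
multiplication by functions of $x-y$, so Lemma \ref{smoothing} also holds with
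$\bN$ in place of the $L^2$ norm. Apply it to \eqref{sigma-eq2} with
$F_1=F_\sigma$ and $F_2=\sqrt V\cdot(N\phi\otimes\phi+\sigma)$. Note that
\[
\bN\big(\sqrt V\cdot(N\phi\otimes\phi)\big)
\lesssim N\|V\|_1^{\frac12}\|\phi\|_{H^2}^2\lesssim\sqrt Ne^{Ct}.
\]
For \eqref{gamma-eq2}, use Duhamel's formula. With \eqref{F-bound},
\eqref{phi-est} and Lemma \ref{L2}, we obtain
\[
S(t)\lesssim e^{Ct}+\eps\sqrt Ne^{Ct}+\eps^2S(t)+\int_0^tds\,\lambda(s)S(s).
\]
For $N$ large, the term $\eps^2S(t)$ is absorbed on the left. Since
$\eps\sqrt N\ge1$, Gronwall's inequality gives
\begin{equation}\label{S-est}
S(t)\lesssim\eps\sqrt Ne^{Ct}.
\end{equation}
By \eqref{r-def}, there are therefore $C_0$ and $\kappa_0$, depending only on $v$
and $R$, such that
\[
\int_0^{T'}dt\,r(t)\le\frac{T'S(T')^2}{N}+\frac{\sqrt{T'}\,\eps S(T')}{\sqrt N}
\le C_0\eps^2e^{\kappa_0T'} .
\]
If $\eps e^{\kappa_0T}\le1$, the right side is at most $C_0\eps$, and this is at
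most $\eta/2$ for $N$ large. By continuity in $T'$, \eqref{bootstrap} holds on all
of $[0,T]$.

The first two bounds in \eqref{HFB-est} now follow from \eqref{op-bound},
\eqref{phi-est}, Lemma \ref{L2} and \eqref{pure}. The third follows from
\eqref{rho-bound} and \eqref{S-est}.
\end{proof}

\section{Fock Space Estimates}

\subsection{Explicit Form of $\cP$}
Let $\cW(t)=e^{-\sqrt N\cA(\phi_t)}$, so that
$\cW^*a_x\cW=a_x+\sqrt N\phi(x)$. In this subsection, $\equiv$ denotes equality up
to a real scalar function of $t$. We have
$e^{it\cK}\cW e^{-it\cK}=e^{-\sqrt N\cA(e^{-it\Delta}\phi_t)}$, and
$e^{-it\Delta}\phi_t$ is $C^1$ in $L^2$. Hence $\cW$ preserves regularity.
Differentiating, and using \eqref{phi-eq}, we get
\begin{equation}\label{weyl}
\cW^*(i\bd_t-\cK)\cW\equiv i\bd_t-\cK+\sqrt N\,\Phi(g\phi+m\bar\phi).
\end{equation}
To conjugate the interaction, put
\[
Z_{xy}=a_xa_y-\sigma(x,y),\qquad L_{xy}=\phi(x)a_y+\phi(y)a_x .
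\]
Then $\cW^*a_xa_y\cW=Z_{xy}+\sqrt NL_{xy}+(N\phi\otimes\phi+\sigma)(x,y)$. Multiply
this on the left by its adjoint and integrate against $\frac12V(x-y)$. In view of
\eqref{coefficients}, the result is
\begin{equation}\label{square}
\begin{aligned}
\cW^*(H-\cK)\cW\equiv{}&\cV+\cC+\dG(q-g)+\sqrt N\,\Phi(m\bar\phi)\\
&+\frac12\int dxdy\,\{m(x,y)a_x^*a_y^*+\bar m(x,y)a_xa_y\},
\end{aligned}
\end{equation}
where
\[
\cV=\frac12\int dxdy\,V(x-y)Z_{xy}^*Z_{xy},\qquad
\cC=\frac{\sqrt N}2\int dxdy\,V(x-y)\{Z_{xy}^*L_{xy}+L_{xy}^*Z_{xy}\}.
\]
Here $\dG(q-g)$ comes from $L_{xy}^*L_{xy}$. The last two terms of \eqref{square}
are the cross terms of the scalar with $L_{xy}$ and with $Z_{xy}$.

Subtract \eqref{square} from \eqref{weyl}. For a real continuous function
$\mu(t)$, we find
\begin{equation}\label{R-def}
\cW^*(i\bd_t-H)\cW=i\bd_t-\mu-\cQ-\cR,\qquad
\cR=\cV+\cC-\dG(g)-\sqrt N\,\Phi(g\phi).
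\end{equation}
Define
\[
\cM(t)=e^{-i\int_0^t\mu}\,\cW(t)\cT(t),\qquad \cP(t)=\cT(t)^*\cR(t)\cT(t).
\]
By \eqref{identify}, there is a real phase $\chi(t)$ such that
$\cM(t)\Omega=e^{i\chi(t)}e^{-\sqrt N\cA(\phi_t)}e^{-\cB(k_t)}\Omega$. By Lemma
\ref{quadratic}, for every $C^1$ function $\xi(t)$ with values in $\cD$,
\begin{equation}\label{reduced}
(i\bd_t-H)\cM\xi=\cM(i\bd_t-\cP)\xi .
\end{equation}
The operator $\cP$ is symmetric and has degree at most four in $b_x,b_x^*$. Hence
it maps $\cF_n$ into $\cF_{n+4}$. On each $\cF_n$ it is bounded and strongly
continuous in $t$.

\subsection{Proof of Theorem \ref{main}}
The next proposition contains all the estimates we need for $\cP$. It is proved in
Section \ref{last}.

\begin{prop}\label{P-prop}
There is $\kappa_1=\kappa_1(v,R)$, and for each $n$ a constant $C_n=C_n(v,R)$, with
the following property. Let $N$ and $T$ be as in Proposition \ref{HFB-prop}, and
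put $\delta=C_n\eps e^{\kappa_1T}$. Then there is a strongly continuous family of
bounded operators $G(t)\ge0$ on $\cF_n$, $0\le t\le T$, such that
\[
|\langle\xi,\cP(t)\xi\rangle|\le\langle\xi,G(t)\xi\rangle\quad(\xi\in\cF_n),\qquad
\int_0^Tdt\,G(t)\le\delta,\qquad T\|G(t)\|\le N^2\delta .
\]
\end{prop}

The large factor $N^2$ costs only a logarithm, by the following lemma.

\begin{lemma}\label{dyson}
Let $P(t)$ and $G(t)$, $0\le t\le T$, be strongly continuous families of bounded
self-adjoint operators on a Hilbert space. Suppose that, for an integer
$\ell\ge0$,
\[
\pm P(t)\le G(t),\qquad\int_0^Tdt\,G(t)\le\delta,\qquad T\|G(t)\|\le2^\ell\delta .
\]
Let $E_0$ be a constant unit vector, and let
$E_j(t)=-i\int_0^tds\,P(s)E_{j-1}(s)$. Then
\[
\|E_j(t)\|\le(\ell+1)^{j-1}\delta^j\qquad(j\ge1,\ 0\le t\le T).
\]
\end{lemma}

\begin{proof}
For an interval $I\subset[0,T]$, define the seminorm
$[f]_I=(\int_Idt\,\langle f,Gf\rangle)^{1/2}$, and put $[f]=[f]_{[0,T]}$. A
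constant vector $\zeta$ satisfies $[\zeta]_I\le\sqrt\delta\|\zeta\|$. The
Cauchy-Schwarz inequality for the two non-negative forms $\frac12(G\pm P)$ gives
$|\langle\zeta,Pf\rangle|\le\|G^{1/2}\zeta\|\|G^{1/2}f\|$. By duality,
\begin{equation}\label{one-step}
\Big\|\int_Ids\,Pf\Big\|\le\sqrt\delta\,[f]_I .
\end{equation}
Let $Jf(t)=\int_0^tds\,Pf$. We claim that
\begin{equation}\label{retarded}
[Jf]\le(\ell+1)\delta\,[f].
\end{equation}
Divide $[0,T)$ into $2^p$ equal half-open intervals, called the intervals of
generation $p$. Let $t_p$ be the left endpoint of the one containing $t$. Then
\[
Jf(t)=\sum_{p=1}^\ell\int_{t_{p-1}}^{t_p}ds\,Pf+\int_{t_\ell}^tds\,Pf .
\]
Consider the $p$-th term on an interval $I$ of generation $p-1$. It vanishes on the
left half of $I$. On the right half it is a constant vector, of norm at most
$\sqrt\delta[f]_I$ by \eqref{one-step}. Its seminorm on $I$ is therefore at most
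$\delta[f]_I$.

Now consider the last term on an interval $I$ of generation $\ell$. Its norm is at
most $\sqrt\delta[f]_I$ at every time, and $\int_Idt\,\|G\|\le\delta$. So its
seminorm on $I$ is also at most $\delta[f]_I$.

Squaring and summing over $I$, we see that each of the $\ell+1$ terms has seminorm
at most $\delta[f]$. This proves \eqref{retarded}. It follows that
$[E_{j-1}]\le((\ell+1)\delta)^{j-1}\sqrt\delta$, and \eqref{one-step} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\kappa=\max(\kappa_0,2\kappa_1)$. We prove \eqref{main-est} at a time $T>0$.
Its left side is at most $2$. So we may assume that $\eps e^{\kappa T}\le1$, and
that $N$ exceeds a constant depending on $v,R,\beta$.

Let $M=\lceil16/(1-\beta)\rceil$, $n=4M+4$ and $\ell=\lceil2\log_2N\rceil$. Take
$\delta$ and $G$ from Proposition \ref{P-prop}. Then $\delta\le C_n\sqrt\eps$, so
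for $N$ large
\[
(\ell+1)\delta\le\eps^{\frac14}\le\tfrac12 .
\]
Set $E_0=\Omega$ and $E_j(t)=-i\int_0^tds\,\cP(s)E_{j-1}(s)$. Since
$E_j\in\cF_{4j}$, we have $\cP E_j=PE_j$ for $j\le M$, where $P$ is the compression
of $\cP$ to $\cF_n$. Lemma \ref{dyson} and the bound $\|P\|\le\|G\|$ give
\[
\sum_{j=1}^M\|E_j(T)\|\le2\delta,\qquad
\int_0^Tdt\,\|\cP E_M\|\le N^2\delta\,\eps^{\frac M4}\le\delta .
\]
Let $\psi=\cM(E_0+\dots+E_M)$. Then $\psi(0)=\cM(0)\Omega$ is the initial squeezed
state, and \eqref{reduced} gives $(i\bd_t-H)\psi=-\cM\cP E_M$. By Duhamel's formula
and the unitarity of $e^{-itH}$ and $\cM$,
\[
\|e^{-iTH}\cM(0)\Omega-\cM(T)\Omega\|
\le\int_0^Tdt\,\|\cP E_M\|+\sum_{j=1}^M\|E_j(T)\|
\le3\delta\le3C_n\eps e^{\kappa T}.
\]
Since $n$ depends only on $\beta$, this is \eqref{main-est}.
\end{proof}

\begin{remark}
In \cite{CZ} the phase is fixed by requiring that $(i\bd_t-H)\psi_{\rm approx}$ be
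orthogonal to $\psi_{\rm approx}$. By \eqref{reduced}, that phase differs from
$\chi(T)$ by $\int_0^Tdt\,\langle\Omega,\cP\Omega\rangle$. In the range of $N$ and
$T$ considered above, this has modulus at most $\delta$. Hence \eqref{main-est}
holds with either phase.
\end{remark}

\section{Dispersive Estimates for $\cP$}\label{last}

It remains to prove Proposition \ref{P-prop}. We use \eqref{HFB-est} throughout.

\begin{proof}[Proof of Proposition \ref{P-prop}]
We first bound the operator $\cR$ of \eqref{R-def} as a quadratic form on $\cD$.
Since $V\ge0$, the Cauchy-Schwarz inequality gives
\[
\pm\cC\le\eps^{-1}\cV+\frac\eps2\int dxdy\,v_N(x-y)L_{xy}^*L_{xy}
\le\eps^{-1}\cV+2\eps\|v\|_1\|\phi\|_\infty^2\,\cN .
\]
Since $\gamma\ge0$, we have $|\gamma(x,y)|\le\frac12(\rho(x)+\rho(y))$. We also
have $\|\rho\|_2^2\le\|\rho\|_\infty\tr\gamma\lesssim N\eps^2e^{CT}$. Therefore
\[
\|g\|\le2\|V\|_1\|\rho\|_\infty\lesssim\eps^2e^{CT},\qquad
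\sqrt N\|g\phi\|_2\le2\sqrt N\|V\|_1\|\rho\|_2\|\phi\|_\infty
\lesssim\eps e^{CT}.
\]
Using $\pm\dG(g)\le\|g\|\,\cN$ and $\pm\Phi(f)\le\|f\|_2(\cN+1)$, we conclude that
\[
\pm\cR\le2\eps^{-1}\cV+C\eps e^{CT}(\cN+1).
\]
Conjugate the right side by $\cT(t)$, and let $G(t)$ be its compression to $\cF_n$.
This gives the first assertion of the proposition. For a unit vector
$\xi\in\cF_n$,
\begin{equation}\label{G-def}
\begin{aligned}
\langle\xi,G(t)\xi\rangle
={}&\eps^{-1}\int dxdy\,V(x-y)\|(b_xb_y-\sigma(x,y))\xi\|^2\\
&+C\eps e^{CT}\Big(1+\int dx\,\|b_x\xi\|^2\Big).
\end{aligned}
\end{equation}

Write $b_x=b_x^-+b_x^+$, where $b_x^-=a(c(x,\cdot))$ and $b_x^+=a^*(u(x,\cdot))$.
By \eqref{identify} and $cc^*=1+\gamma$,
\[
\|u(x,\cdot)\|_2^2=\rho(x),\qquad
\|u\|^2\le\|c\|^2\le1+\tr\gamma\lesssim e^{CT},\qquad
[b_x^-,b_y^+]=\sigma(x,y).
\]
The first two facts show that $\|b_x^+\zeta\|^2\le(n+2)\rho(x)\|\zeta\|^2$ for
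$\zeta\in\cF_{n+1}$, and that $\int dx\,\|b_x^\pm\xi\|^2\lesssim_ne^{CT}$. The
third gives
\[
b_xb_y-\sigma(x,y)=b_x^-b_y^-+b_x^+b_y+b_y^+b_x^- .
\]
The last two terms are small at each time:
\[
\int dxdy\,V(x-y)\big\{\|b_x^+b_y\xi\|^2+\|b_y^+b_x^-\xi\|^2\big\}
\lesssim_n\|V\|_1\|\rho\|_\infty e^{CT}\lesssim\eps^2e^{CT}.
\]
Put $\Theta(t,x,y)=b_x^-b_y^-\xi$. Then \eqref{G-def} yields
\begin{equation}\label{G-est}
\langle\xi,G(t)\xi\rangle\lesssim_n
\eps^{-1}\|\sqrt V\cdot\Theta(t)\|_2^2+\eps e^{CT}.
\end{equation}

Now $\Theta=(c\otimes c)\Xi$, where $\Xi(x,y)=a_xa_y\xi$ is independent of $t$ and
has norm at most $n$ in $L^2(\rr^6;\cF)$. In particular
$\|\Theta(t)\|_2\lesssim_ne^{CT}$. By \eqref{cu},
\[
(i\bd_t+\Delta_x+\Delta_y)\Theta
=\big\{(qc+m\bar u)\otimes c+c\otimes(qc+m\bar u)\big\}\Xi .
\]
By \eqref{HFB-est}, the right side has norm $\lesssim_ne^{CT}$ in $L^1_tL^2$. Lemma
\ref{smoothing}, with $F_2=0$, therefore gives
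\[
\int_0^Tdt\,\|\sqrt V\cdot\Theta(t)\|_2^2\lesssim_n\eps^2e^{CT}.
\]
At a fixed time, the bound $\|V\|_\infty\lesssim N^{2\beta}\eps^2$ gives
$\|\sqrt V\cdot\Theta(t)\|_2^2\lesssim_nN^2\eps^2e^{CT}$. Inserting these two
estimates into \eqref{G-est}, we obtain
\[
\int_0^Tdt\,\langle\xi,G(t)\xi\rangle\lesssim_n\eps e^{CT},\qquad
T\langle\xi,G(t)\xi\rangle\lesssim_nN^2\eps e^{CT}.
\]
The constant $C$ in the exponent depends only on $v$ and $R$. These are the two
remaining assertions.
\end{proof}

\end{document}
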